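\documentclass[12pt]{article}

\title{Radiowave Detection of High Energy Neutrinos: \\
the largest event rate attainable with $N$ channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent A sum rule for the signal-to-noise ratio of an in-ice radio
detector is derived from the thermal noise of the ice. It limits the
effective volume of every receiving system with $N$ channels in the band
0.1--1~GHz to about $16N(E_o/\mbox{TeV})^2/(S/N)$~m$^3$, where $E_o$ is
the shower energy and $S/N$ is the threshold. In thick uniform ice a
dispersed, coherently summed array approaches this limit. At the same
threshold compact stations, including phased ones, fall short of it by at
least a factor $3e\simeq8$. With one noise trigger per year, whatever the
trigger algorithm, more than 2800 channels are needed to detect one
astrophysical neutrino per year below 1~PeV in the deep ice.
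\end{abstract}

\section{Introduction}

A shower in a dense dielectric carries more electrons than positrons, and
at wavelengths exceeding its width this excess radiates coherently.
Askar'yan pointed out in 1961 that particles could be detected in this way
\cite{ask}, and the cold Antarctic ice was later put forward as a target
for high energy neutrinos \cite{gz}. Provorov and Zheleznykh \cite{pz}
calculated the event rate of a 1~km$^2$ surface array. For a broad-band
horn and a matched filter they found a one-channel threshold of 55~TeV at
100~m depth and $S/N=1$. Taking the effective volume to be independent of
the shower direction, they obtained 100--2800 events per year from the
fluxes then predicted for active galactic nuclei.

Later work has examined one design at a time. The full geometry was
included for a buried antenna in Ref.~\cite{frm}, and present arrays are
studied by Monte Carlo simulation \cite{mc}. Vieregg, Bechtol and
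Romero-Wolf \cite{vbr} proposed to lower the threshold by phasing the
antennas of a compact station, and estimated that 400 antennas per station
would bring it to 1~PeV. Smaller phased triggers now operate in ARA and
RNO-G \cite{pa}. Further gains have come from the choice of band and from
neural networks \cite{trig}, and from likelihood methods \cite{ravn}. To
our knowledge it has not been established how far such improvements can
go.

In this paper we treat all arrays at once. We derive an upper limit on the
effective volume and the event rate which holds for any antennas, any
propagation paths and any processing of the data. We then construct an
array that approaches the limit at a given $S/N$ threshold and exceeds
every arrangement of the same antennas in compact stations.

The starting point is that a shower and the thermal currents of the ice
reach a receiver through the same response function. This idea is familiar
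in magnetic resonance imaging, where it bounds the signal-to-noise ratio
at one point for an unlimited number of coils \cite{mri}. Here we fix the
number of channels and integrate over the source position. Response
functions have been applied to shower signals in Ref.~\cite{rw}, and
coherent summation over an extended array to air showers in
Ref.~\cite{sc}.

\section{Event rate in a radio detector}

By a detector we mean any linear, time-independent system of antennas,
cables, combiners and amplifiers with $N$ outputs (channels) in the band
0.1--1~GHz. The noise at the outputs is Gaussian.

The target $D$ is a region of ice, free of hardware, with permittivity
$n^2[1+\Delta(\vec y)]$, where $n=1.78$. The complex tensor $\Delta$
describes absorption, birefringence and density variations, and its norm
is at most $\Delta_o$. For the ice beneath the firn we take
$\Delta_o=0.01$. The medium outside $D$ is arbitrary, so refraction,
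reflection and scattering are all admitted. We count the showers that lie
in $D$ at least half a wavelength from its boundary.

Let $W(E_o,\vec x,\vec u)$ be the probability of detecting a shower of
energy $E_o$, position $\vec x$ and direction $\vec u$, and let
$p_\nu(E_o,\vec u)$ be the production rate of such showers. The event rate
and the effective volume are
\begin{equation}
N_\nu=\int dE_o\int d\Omega\int_D d^3x\,p_\nu W,\qquad
V_{eff}(E_o)=\int_D d^3x\,\langle W\rangle ,
\end{equation}
where the brackets denote the average over all directions $\vec u$.

For the emission we use the one-dimensional approximation with a Gaussian
shower profile of rms length $l$ \cite{avz}, normalized as in
Refs.~\cite{zhs,pz}. In transparent ice the field at distance $R$ and
angle $\theta$ to the shower axis is
\begin{equation}
R|\vec E|=aE_o\nu f(\nu)\,\frac{\sin\theta}{\sin\theta_C}\,
e^{-\kappa^2(1-n\cos\theta)^2/2},\qquad
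f=\frac{1}{1+0.4(\nu/\nu_o)^2}.
\label{field}
\end{equation}
Here $\nu=\omega/2\pi$ is the frequency, $\nu_o=500$~MHz,
$a=1.1\times10^{-22}$~V\,s$^2$/TeV, $\cos\theta_C=1/n$ and
$\kappa=\omega l/c$. The Fourier transform is
$\vec E(\omega)=\int dt\,\vec E(t)e^{i\omega t}$. This field is radiated
by a line current $\vec J$ with the spatial transform
\begin{equation}
\tilde J(\vec q)=J_o\vec u\,e^{-\kappa^2(1-m\mu)^2/2},\qquad
J_o=\frac{2acE_of}{Z_o\sin\theta_C},
\label{current}
\end{equation}
where $m=cq/\omega$, $\mu=\vec q\cdot\vec u/q$ and $Z_o=377$~Ohm. We treat
the shower as ending $5l$ from its maximum; the neglected tails hold less
than $10^{-6}$ of the current.

In numerical examples $l=2$~m, as appropriate near 1~PeV, so that
$\kappa\ge4.19$ in our band. We take the ice temperature $T=225$~K and the
power attenuation length $\Lambda=750$~m, half of the field attenuation
length measured in the cold South Pole ice \cite{att}. The conductivity is
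then $\sigma=n/Z_o\Lambda$. For non-uniform ice the upper limits below
hold with the smallest value of $T\sigma$ in $D$.

\section{Threshold analysis}

At a given frequency the voltage at output $j$ is linear in the source
current:
\begin{equation}
V_j=\int d^3y\,\vec G_j(\vec y)\cdot\vec J(\vec y-\vec x).
\end{equation}
We shall not need the form of $\vec G_j$. By the fluctuation-dissipation
theorem \cite{rytov} the ice carries random currents, uncorrelated from
point to point, with one-sided spectral density $4k_BT\sigma$. The
spectral matrix of the output noise is therefore
\begin{equation}
C_{jk}=4k_B\int_D d^3y\,T\sigma\,\vec G_j\cdot\vec G_k^{\,*}+C'_{jk}.
\label{noise}
\end{equation}
The matrix $C'$ is non-negative. It collects the noise of the amplifiers,
the sky and all matter outside $D$.

The largest signal-to-noise ratio is given by the filter matched to all
$N$ channels. With $\vec g_j=\sum_k(C^{-1/2})_{jk}\vec G_k$ it equals
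\begin{equation}
\frac SN\equiv\rho^2=4\int d\nu\sum_j|s_j|^2,\qquad
s_j=\int d^3y\,\vec g_j(\vec y)\cdot\vec J(\vec y-\vec x).
\label{snr}
\end{equation}
For one channel and white noise this is the expression used in
Ref.~\cite{pz}. Multiplying (\ref{noise}) by $C^{-1/2}$ on both sides and
taking the trace, we obtain
\begin{equation}
\sum_j\|g_j\|^2\le\frac{N}{4k_BT\sigma},\qquad
\|g\|^2\equiv\int_D d^3y\,|\vec g|^2 .
\label{trace}
\end{equation}
Thus each channel has a fixed total sensitivity, and the design of the
array can only distribute it through the ice.

It remains to bound $s$ in terms of $\|g\|$ (we drop the index $j$). To
avoid the ray approximation, we first remove from $\vec J$ a non-radiating
part of the type described in Ref.~\cite{dw}. Let
$k=n\omega/c=2\pi/\lambda$ and $L=\nabla\times\nabla\times{}-k^2$. Let
$\Pi$ be the projector transverse to $\vec q$, and put
$w=\sin^2(\pi q/2k)$. Then $\vec J=\vec J_1+L\vec B$, where
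\begin{equation}
\tilde J_1=w\Pi\tilde J,\qquad
k^2\tilde B=\left[\frac{1-w}{q^2/k^2-1}\,\Pi-(1-\Pi)\right]\tilde J .
\end{equation}
The apparent singularities at $q=0$ and $q=k$ cancel, and both multipliers
are entire functions of $\vec q$ of exponential type $\pi/k$. By the
Paley--Wiener theorem, $\vec J_1$ and $\vec B$ vanish farther than
$\lambda/2$ from the shower. Also $|k^2\tilde B|\le|\tilde J|$, because
$\cos^2(\pi x/2)\le|x^2-1|$.

The wave operator of the real ice is $L-k^2\Delta$. Hence the current
$(L-k^2\Delta)\vec B$ excites a field proportional to $\vec B$ itself.
This field is confined to the vicinity of the shower and gives no output.
It follows that
\begin{equation}
s=\int_D d^3y\,\vec g(\vec y)\cdot\left[\vec J_1(\vec y-\vec x)
+\Delta(\vec y)\,k^2\vec B(\vec y-\vec x)\right].
\end{equation}
Both terms are convolutions in $\vec x$. We set $\vec g=0$ outside $D$,
extend the integration over $\vec x$ to all space, and apply Parseval's
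theorem and the triangle inequality:
\begin{equation}
\int_D d^3x\,\langle|s|^2\rangle\le
\left(\sqrt{K_1}+\Delta_o\sqrt{K_2}\right)^2\|g\|^2,
\label{pars}
\end{equation}
$$
K_1=\max_q\,\frac{w^2}{2}\langle|\Pi\tilde J|^2\rangle,\qquad
K_2=\max_q\,\langle|\tilde J|^2\rangle .
$$
The factor $1/2$ appears because, after averaging over $\vec u$, the two
transverse directions share $\tilde J_1$ equally.

To estimate $K_1$ we insert (\ref{current}) and put $t=m\mu$:
\begin{equation}
\frac{w^2}{2}\langle|\Pi\tilde J|^2\rangle=\frac{J_o^2}{4}
\int\limits_{-m}^{m}dt\,\frac{w^2}{m}\left(1-\frac{t^2}{m^2}\right)
e^{-\kappa^2(1-t)^2}.
\end{equation}
The factor in front of the exponential is less than 1, since
$w^2\le\pi m/2n$. It is also at most $c_o/|t|$ with $c_o=2/3^{3/2}$, as
one finds by maximizing $(1-t^2/m^2)/m$ over $m$. Next,
\begin{equation}
\min(1,c_o/|t|)\le c_o(2-t)+(t-1)^2 .
\end{equation}
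For $t\ge c_o$ this follows from $1/t=2-t+(t-1)^2/t$. For $t<c_o$ the
right-hand side exceeds its value at $t=c_o$, which is 1. The Gaussian
integral now gives
\begin{equation}
K_1\le\frac{\sqrt\pi J_o^2}{4\kappa}\left(c_o+\frac1{2\kappa^2}\right).
\end{equation}
The average $\langle|\tilde J|^2\rangle/J_o^2$ is at most
$\sqrt\pi/2\kappa m$ for $m\ge1/2$, and at most $e^{-\kappa^2/4}$ for
$m<1/2$. In both cases it is below $\sqrt\pi/\kappa$, so that
$K_2\le\sqrt\pi J_o^2/\kappa$.

Combining (\ref{snr}), (\ref{trace}) and (\ref{pars}), we arrive at the
sum rule
\begin{equation}
\int_D d^3x\,\langle\rho^2\rangle\le\xi\,vNE_o^2 ,
\label{sum}
\end{equation}
where
\begin{equation}
v=\frac{a^2c^3\Lambda}{2\sqrt\pi\,n^2Z_o\,l\,k_BT}\int\frac{d\nu}{\nu}f^2
=14.3\ \frac{\mbox{m}^3}{\mbox{TeV}^2},
\label{v}
\end{equation}
\begin{equation}
\xi=\frac{n}{\sin^2\theta_C}
\left[\left(c_o+\frac1{2\kappa_{min}^2}\right)^{1/2}+2\Delta_o\right]^2
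<1.15 .
\end{equation}
The factor $\xi$ is close to 1 because the index of ice is close to
$\sqrt3$. The choice $\Delta_o=0.1$, which adds the lower firn to the
target, gives $\xi=1.85$.

The frequency integral in (\ref{v}) equals 1.53. All frequencies above
1~GHz would add only 3\% to it, while each octave below 100~MHz would add
about $\ln2$. For other ice or shower parameters $v$ scales as
$\Lambda/lT$.

\section{Effective detection volume}

Let us first adopt the criterion of Refs.~\cite{pz,frm}: a shower is
detected if its $S/N$ reaches a fixed threshold $\rho_o^2$. Then
$W\le\rho^2/\rho_o^2$, and the sum rule gives for every detector
\begin{equation}
V_{eff}(E_o)\le\frac{\xi\,vNE_o^2}{\rho_o^2}.
\label{vlim}
\end{equation}
To come close to this value, an array must keep $\rho$ nearly equal to
$\rho_o$ wherever it is sensitive at all.

We compare particular arrays in the usual far-field model. The ice is
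uniform and the rays are straight. The antennas are lossless and matched,
do not shadow one another, and have independent noise of temperature
$T_N=T/\chi$. A triad of crossed short dipoles has three channels and the
effective area $3\lambda^2/8\pi$ for every direction and polarization. At
distance $r$ from a shower it gives
\begin{equation}
\rho^2=E_o^2A(\theta)\frac{e^{-r/\Lambda}}{r^2},\qquad
E_o^2A=\frac{4n}{Z_ok_BT_N}\int d\nu\,\frac{3\lambda^2}{8\pi}R^2|\vec E|^2 .
\label{triad}
\end{equation}
Integration of (\ref{field}) over angles yields
$\Lambda\int A\,d\Omega=3\chi v$ to better than 1\%. Since every lossless
antenna has the mean effective area $\lambda^2/8\pi$, each channel
contributes $\chi vE_o^2$ to the integral (\ref{sum}) in unbounded ice,
whatever its pattern. We therefore define the efficiency $\eta$ of an
array by
\begin{equation}
V_{eff}=\eta\,\frac{\chi vNE_o^2}{\rho_o^2}.
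\end{equation}

Consider a station that is small compared with its detection range. Along
any ray, and for any $\vec u$, the $S/N$ of the whole station falls as in
(\ref{triad}), with some coefficient $A$. Showers are seen out to the
distance $r_o$ at which $\rho=\rho_o$. With $y=r_o/\Lambda$ the volume per
unit solid angle is
\begin{equation}
\frac{r_o^3}{3}=\frac{E_o^2A\Lambda}{\rho_o^2}\cdot\frac{ye^{-y}}{3}.
\end{equation}
The first factor, summed over rays and averaged over $\vec u$, is
$\chi vNE_o^2/\rho_o^2$. The second is largest at $y=1$. The volumes of
separately triggered stations at most add, so for any set of them
\begin{equation}
\eta\le\frac1{3e}=0.123 .
\label{station}
\end{equation}
This holds for any antenna gain and any number of phased antennas. For
$y\ll1$ we recover the known growth $V_{eff}\propto E_o^3$ \cite{frm} and
its equivalent $V_{eff}\propto N^{3/2}$ for one phased station. That
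growth ends when the range reaches $\Lambda$.

The ceiling (\ref{station}) can be passed by dispersing the antennas. Let
$N/3$ triads be placed independently and uniformly, with density $n_s$, in
a large volume, and let one matched filter combine them all. We count only
the showers at least a distance $h$ from the boundary; they occupy a
fraction $\varphi$ of the volume. For each shower we use only the triads
beyond a distance $r_1<h$. The number of triads in a spherical shell
compensates the factor $1/r^2$ in (\ref{triad}), and the mean of $\rho^2$
over placements is at least
\begin{equation}
\rho_m^2=3n_s\chi vE_o^2\,b .
\end{equation}
Here $b$ is any lower bound, common to these showers, on
$e^{-r_1/\Lambda}-\overline{e^{-d/\Lambda}}$. The length $d$ is measured
to the boundary along a ray, and the bar denotes the average over rays
with weight $A$.

The terms of $\rho^2$ are independent and non-negative. The sum of their
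mean squares is at most
\begin{equation}
\frac{n_sE_o^4}{r_1}\,A_{max}\int A\,d\Omega=\frac{\rho_m^4}{\Gamma},
\qquad \Gamma=n_s\Omega_Cr_1\Lambda^2b^2,
\end{equation}
where $\Omega_C=\int A\,d\Omega/A_{max}\simeq0.5$~sr is the solid angle of
the Cherenkov ring. A sum of such terms falls below its mean by more than
$t$ with probability at most $\exp(-t^2/2Y)$, $Y$ being the sum of the
mean squares \cite{maurer}. Hence $\rho^2\ge(1-\beta)\rho_m^2$ with
probability at least $1-e^{-\beta^2\Gamma/2}$.

We choose $n_s$ so that $(1-\beta)\rho_m^2=\rho_o^2$. The instrumented
volume is $N/3n_s$, and therefore
\begin{equation}
\eta\ge\varphi\,b\,(1-\beta)\left(1-e^{-\beta^2\Gamma/2}\right)
\label{eta}
\end{equation}
on average over placements, and so for at least one of them.

One may always take $b=e^{-r_1/\Lambda}-e^{-h/\Lambda}$. Then $\eta\to1$
when $r_1\ll\Lambda\ll h$, $\Gamma\gg1$ and the array is much larger than
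$h$. Shadowing is small if $3n_s\Lambda\lambda^2/8\pi\ll1$, which is
compatible with $\Gamma\gg1$ because $\Lambda\gg\lambda$. Thus, with
noiseless amplifiers, the limit (\ref{vlim}) is attained up to the factor
$\xi$, and the gain over the station ceiling tends to $3e$.

As an example let $n_s=2.5\times10^{-4}$~m$^{-3}$ and $r_1=0.05\Lambda$.
The neglected shadowing parameter is then 6\% at 100~MHz and 2\% on
average over the band. For $h=4\Lambda$ we have $b=0.93$ and
$\Gamma=2280$, and $\beta=0.06$ gives $\eta\ge0.86\,\varphi$.

The real cold ice forms a wide layer only about 1.5~km thick. Here we take
$h=300$~m, so that $\varphi=0.6$. A ray with vertical direction cosine
$\mu_z$ has $d\ge h/|\mu_z|$. From (\ref{field}) the mean
$t_o=\overline{\cos^2\theta}$ lies between 0.307 and 0.316. For every
shower direction, therefore,
\begin{equation}
\overline{\mu_z^2}=t_ou_z^2+\frac{1-t_o}{2}(1-u_z^2)<0.35 .
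\end{equation}
The increasing function $\exp(-0.4/\sqrt x)$ is convex for $x<0.018$ and
concave beyond. Its tangent at $x=0.35$ is positive at $x=0$, and so lies
above the whole graph. Averaging along this tangent gives
$\overline{e^{-d/\Lambda}}\le\exp(-0.4/\sqrt{0.35})=0.509$. Hence
$b=0.44$ and $\Gamma=510$, and with $\beta=0.12$
\begin{equation}
\eta\ge0.22 .
\end{equation}
Even in this layer the dispersed array has at least 1.8 times the largest
volume open to stations. For $T_N=300$~K its threshold is $18\rho_o$~TeV
throughout the central 900~m and for all shower directions, at the cost of
$7.5\times10^5$ channels per km$^3$.

\section{Rejection of thermal noise}

At $S/N=1$ a detector would trigger continually on noise. Let us allow one
noise trigger per year and attribute a trigger to a shower if it falls
within a window of 30~$\mu$s. Noise alone then triggers in this window
with probability below $10^{-12}<\Psi(-7)$, where $\Psi$ is the normal
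distribution function.

By the Neyman--Pearson lemma no test at this level is more powerful than
the matched filter, even if the shower parameters are known in advance.
For every trigger algorithm, including nonlinear and learned ones,
\begin{equation}
W\le\Psi(\rho-7).
\label{np}
\end{equation}
For $\rho<1$ this is below $10^{-9}$. We disregard a contribution of that
size, which represents chance coincidences with noise. For $\rho\ge1$ the
ratio $\Psi(\rho-7)/\rho^2$ has its maximum, $1/75.9$, at $\rho=8.1$. The
sum rule then gives
\begin{equation}
V_{eff}(E_o)\le\frac{\xi vNE_o^2}{75.9}
<0.22\,N\left(\frac{E_o}{1\mbox{ TeV}}\right)^2\mbox{m}^3 .
\label{vany}
\end{equation}

The dispersed array stays within a constant factor of (\ref{vany}) when it
has to search for the shower. Take a grid with steps of 10~ps in time and
1~mm in each coordinate, and with directions that cover the sphere to
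within $3\times10^{-5}$~rad. It has fewer than $6\times10^{46}$ points per
km$^3$ and year. To each point we assign the filter matched to its shower,
keeping only the triads and frequencies with $r\ge r_1$ and
$\kappa|1-n\cos\theta|\le3$. The second restriction changes $\rho_m^2$ by
less than $10^{-4}$.

In each retained term a real shower differs from the nearest grid shower
by less than 0.064~rad in phase, and by less than 0.004 in
$\kappa(1-n\cos\theta)$. The relative changes of distance and polarization
are below $10^{-3}$. Every term therefore keeps at least 0.98 of its
value, and so does the mean filter output.

We trigger when any filter exceeds 15 standard deviations. As
$\Psi(-15)=3.7\times10^{-51}$, there are fewer than $3\times10^{-4}$ noise
triggers per km$^3$ and year. A shower with $\rho\ge17$ is detected with
probability at least $\Psi(1.66)=0.95$. Thus
\begin{equation}
V_{eff}\ge\frac{0.95}{17^2}\,\eta\,\chi vNE_o^2 ,
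\end{equation}
which is smaller than (\ref{vany}) by the factor $4.6/\eta\chi$. For the
1.5~km layer with $T_N=300$~K this factor is 28, and the threshold of our
example is 310~TeV.

This search establishes attainability only. It is far beyond present
computing, and it presumes that all propagation delays are known. A
station needs a much smaller search, so the gain proved in Section~4 at
equal $S/N$ threshold is not proved at equal noise trigger rate. The upper
limits are unaffected by these reservations.

\section{Detection of astrophysical neutrinos}

Suppose that $p_\nu(E_o,\vec u)\le P_\nu(E_o)/4\pi$, and consider energies
below some value $E_2$. Define
\begin{equation}
F(E)=\int\limits_E^{E_2}dE_o\,P_\nu(E_o),\qquad M=\max_E\,E^2F(E).
\end{equation}
At fixed $\vec x$ and $\vec u$ we have $\rho^2=QE_o^2$ with $Q$
independent of energy. The showers above threshold there occur at a rate
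of at most $F(\rho_o/\sqrt Q)\le MQ/\rho_o^2$. Integration with
(\ref{sum}) gives
\begin{equation}
N_\nu\le\frac{\xi vNM}{\rho_o^2}.
\label{rate}
\end{equation}
For isotropic production, a dispersed array with its threshold at the
maximum of $E^2F$ collects at least the fraction $\eta\chi/\xi$ of this
rate.

To pass to an arbitrary trigger, note that the right-hand side of
(\ref{np}) is the probability of exceeding a sharp threshold $\rho_o$
which is normally distributed with mean 7 and unit variance. Disregarding
$\rho_o<1$ as before, the mean of $\rho_o^{-2}$ is
$7^{-2}(1+3/7^2+15/7^4+\ldots)<1/45$. Hence (\ref{rate}) holds for every
trigger with $\rho_o^2=45$.

For the flux of each flavor we adopt
\begin{equation}
\Phi=1.8\times10^{-18}\,(E/100\mbox{ TeV})^{-2.5}\
\mbox{GeV}^{-1}\mbox{cm}^{-2}\mbox{s}^{-1}\mbox{sr}^{-1}.
\end{equation}
This is essentially the single power law of the IceCube combined fit,
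whose preferred broken power law lies lower above 100~TeV \cite{ic}. For
the total cross section we take $10^{-33}(E/\mbox{PeV})^{1/2}$~cm$^2$,
slightly more than calculated in Ref.~\cite{csms} for 0.1--10~PeV.

We neglect absorption in the Earth and assign the whole neutrino energy to
the shower at the vertex. Both steps can only raise the rate. Secondary
showers along muon and tau tracks are not counted. With
$5.5\times10^{23}$ nucleons per cm$^3$ the three flavors give
\begin{equation}
P_\nu=3.74\,(E/\mbox{PeV})^{-2}\
\mbox{PeV}^{-1}\mbox{km}^{-3}\mbox{year}^{-1}.
\end{equation}
The maximum of $E^2F$ lies at $E_2/2$, and
$M=0.935\,(E_2/\mbox{PeV})$~PeV$^2$km$^{-3}$year$^{-1}$. For $E_2$ below
the Glashow resonance we obtain
\begin{equation}
N_\nu(E_\nu<E_2)<3.5\times10^{-4}\,N\,\frac{E_2}{1\mbox{ PeV}}\
\mbox{year}^{-1}.
\label{final}
\end{equation}
Table~1 shows the limits (\ref{vany}) and (\ref{final}) for three channel
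counts.

\vspace{2mm}
\noindent Table~1. Upper limits for showers beneath the firn at one noise
trigger per year
\begin{center}
\begin{tabular}{|l|r||c|c|c|}
\hline
 & & \multicolumn{2}{c|}{\bf $V_{eff}$, km$^3$} & \bf Events per year \\
\bf Array & $N$ & 100 TeV & 1 PeV & $E_\nu<1$ PeV \\
\hline
1 km$^2$, 30 m grid \cite{pz} & 1300 & 0.0029 & 0.29 & 0.46 \\
\hline
10 phased stations \cite{vbr} & 4000 & 0.0088 & 0.88 & 1.4 \\
\hline
100 phased stations \cite{vbr} & 40000 & 0.088 & 8.8 & 14 \\
\hline
\end{tabular}
\end{center}
\vspace{2mm}

The second row can be compared with the 2.2 triggered events in three
years found in Ref.~\cite{vbr} for a spectrum cut off exponentially at
1~PeV. The flux and the trigger definition differ from ours, so the
comparison is only indicative. It suggests that no redesign with the same
number of channels and the same band can raise that rate by a large
factor.

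\section{Conclusions}

The thermal noise of the ice limits the effective volume of any radiowave
detector to $\xi vNE_o^2/(S/N)$, with $v\simeq14$~m$^3$/TeV$^2$ and
$\xi<1.15$. At a given $S/N$ threshold a dispersed coherent array
approaches this limit in thick uniform ice, up to the factor $\xi$ and the
amplifier noise. There it exceeds every set of compact stations by a
factor tending to $3e$, and in a 1.5~km layer by at least 1.8.

When noise triggers are rejected, a volume of 1~km$^3$ requires more than
4500 channels at 1~PeV and more than $4.5\times10^5$ at 100~TeV. With the
measured flux, an array of the size considered in Ref.~\cite{pz} can
record less than one neutrino per two years below 1~PeV from the ice
beneath the firn. The derivation applies also to salt and other absorbing
dielectric targets, with $v$ and $\xi$ evaluated for the medium.

\end{document}
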